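\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\dn}{{\searrow}}
\newcommand{\up}{{\nearrow}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Gr}{Gr}
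\DeclareMathOperator{\hgt}{ht}

\title{Dyck Partition Bases for Grassmannian Schubert Varieties:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Patimo attached to each Dyck partition of type 1 a product of degree one
morphisms between Grassmannian Soergel bimodules. He proved that these products
give bases of the Hom spaces, whichever admissible order is used for the factors.
We give a short proof of this theorem. Restricting to a Levi subgroup allows us to
move one strip to the start of a product and then to cancel it, and the theorem
follows by induction.
\end{abstract}

\tableofcontents

\section*{Introduction}

The cohomology ring of a Grassmannian has a preferred basis, the Schubert classes,
and classical Schubert calculus describes the ring in this basis. The classes are
indexed by lattice paths, as are the Schubert varieties $X_\mu$. When $X_\mu$ is
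singular its intersection cohomology is larger than its cohomology, and one would
like to have a combinatorial basis of this larger space too.

The size of such a basis is governed by the parabolic Kazhdan--Lusztig polynomials
$h_{\lambda,\mu}(v)$. For Grassmannians these were computed by Lascoux and
Sch\"utzenberger \cite{LS}, and Zelevinsky \cite{Zel} explained their formula by
small resolutions. Shigechi and Zinn-Justin \cite{SZJ} recast it as a count of
\emph{Dyck partitions of type 1}. These are certain tilings by Dyck strips of the
region between the paths $\lambda$ and $\mu$, as in Figure~\ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55]
\foreach \s in {0,8}{
\begin{scope}[xshift=\s cm]
\draw[very thick,blue] (0,0)--(1,1)--(2,0)--(3,1)--(4,0);
\draw[very thick,red] (0,0)--(2,-2)--(4,0);
\node[blue] at (4,1) {$\mu$};
\node[red] at (4,-1.2) {$\lambda$};
\end{scope}}
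\draw[thick] (9,-1)--(10,0)--(11,-1);
\end{tikzpicture}
\caption{The two Dyck partitions between $\lambda=\dn\dn\up\up$ and
$\mu=\up\dn\up\dn$. Both have type 1, so $h_{\lambda,\mu}(v)=v+v^3$.}\label{fig}
\end{figure}

Patimo \cite{Pat} turned this count into a basis. Let $B_\mu$ be the equivariant
intersection cohomology of $X_\mu$, viewed as a singular Soergel bimodule. A Dyck
strip $D$ determines, up to a scalar, a morphism $f_D$ of degree one between two
such bimodules. A Dyck partition $\bfP$, with an admissible order on its strips,
then determines a product $f_\bfP\colon B_\lambda\to B_\mu$. The main theorem of
\cite{Pat} says that, for \emph{any} choice of the orders, the products attached to
the partitions of type 1 form a basis of $\Hom^\bullet(B_\lambda,B_\mu)$ modulo
lower terms. It is Theorem~\ref{main} below.

The difficulty is that the morphisms attached to two distant strips only commute up
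to a correction term. In \cite{Pat} the relations of degree two are found using
explicit diagrams and singular Rouquier complexes. The correction terms are then
controlled by a partial order on Dyck partitions and a double induction.

Our proof never meets these terms. We only reorder a product in order to bring
forward a strip $C$ that lies directly on $\lambda$, and this changes its class in
the costalk at $\lambda$ by a nonzero scalar (Lemma~\ref{move}). We then cancel
$f_C$ and continue with the path $\lambda+C$ (Lemma~\ref{cancel}). Both steps follow
from the K\"unneth formula, after cutting all paths at the two ends of $C$.
Geometrically, this cut is a restriction to a product of three smaller
Grassmannians. Apart from standard facts on sheaves and Soergel bimodules, we use
only the formula of \cite{SZJ} and Braden's theorem on hyperbolic localization
\cite{Bra}.

Several ingredients have a history. The use of hyperbolic localization to compare
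Kazhdan--Lusztig polynomials of a group and of a Levi subgroup is due to Billey and
Braden \cite{BB}; see also Grojnowski and Haiman \cite{GH}, and Xie and Zhou
\cite{XZ} for a version with bimodules. Our induction is modelled on the recursion
of Lascoux and Sch\"utzenberger, written with cups as in \cite{BS}. Its quotients
are suggested by the rank reduction of Enright and Shelton \cite{ES}, and the
cancellation step resembles the Koszul filtrations of \cite{CTV}. The closest result
to Patimo's that we know is due to Barmeier and Wang \cite[Theorem 3.21]{BW}. They
use a reduction system and the same recursion to obtain one particular monomial
basis of the Koszul dual of the extended arc algebra. Bases of a different kind, for
all Coxeter groups, are given by singular light leaves \cite{EKLP}.

As in \cite{Pat}, coefficients are rational. We also recover the bases of the full
Hom spaces and of intersection cohomology. The triangularity with respect to
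Patimo's partial order, which drives his proof, is neither used nor reproved here.

\section{Soergel bimodules and costalks}

Let $X=\Gr(i,n)$, where $0\le i\le n$. Let $T\subset SL_n(\bbC)$ be the diagonal
torus and $R=H_T^\bullet(\mathrm{pt})$. We write $\calC_\lambda$ for the Schubert
cells, $X_\lambda$ for their closures, $\ell(\lambda)$ for their dimensions and
$\le$ for the closure order. The inclusion of a locally closed subset $Z\subseteq X$
is denoted by $j_Z$, and that of $\calC_\lambda$ by $j_\lambda$. Put
\[
L_\lambda=IC(X_\lambda,\bbQ),\qquad
\Delta_\lambda=j_{\lambda!}\bbQ[\ell(\lambda)],\qquad
M_\lambda(\mu)=\Hom^\bullet(\Delta_\lambda,L_\mu).
\]
Morphisms are taken in the constructible derived category, and a decoration $T$
indicates the equivariant version. Up to a shift, $M_\lambda(\mu)$ is the costalk of
$L_\mu$ along $\calC_\lambda$. The \emph{class} $[\phi]\in M_\lambda(\mu)$ of
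$\phi\in\Hom^\bullet(L_\lambda,L_\mu)$ is its composite with the canonical map
$\Delta_\lambda\to L_\lambda$. Thus $[\psi\circ\phi]=\psi\circ[\phi]$.

We recall two classical facts.
\begin{itemize}
\item The graded dimension of $M_\lambda(\mu)$ is the parabolic Kazhdan--Lusztig
polynomial $h_{\lambda,\mu}(v)$. It is $1$ if $\lambda=\mu$, lies in $v\bbN[v]$ if
$\lambda<\mu$, and is $0$ otherwise. The complexes $j_\lambda^*L_\mu$ and
$j_\lambda^!L_\mu$ are direct sums of constant sheaves placed in degrees of the
parity of $\ell(\mu)$, also equivariantly. See \cite{KL} and \cite[\S2.2]{JMW}.
\item The indecomposable singular Soergel bimodule \cite{Wil} attached to $\mu$ and
to $S_i\times S_{n-i}\subseteq S_n$ is $B_\mu=H_T^\bullet(X,L_\mu)$. Taking
cohomology identifies $\Hom_T^\bullet(L_\lambda,L_\mu)$ with
$\Hom^\bullet(B_\lambda,B_\mu)$, compatibly with composition and with the left
action of $R$. See \cite{Soe,Gin}; this is the setting of \cite[\S2]{Pat}.
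\end{itemize}

The two lemmas of this section are standard consequences of parity vanishing (cf.\
\cite[Proposition 2.6]{JMW}). The first holds with or without equivariance.

\begin{lemma}\label{parity}
\begin{enumerate}[i)]
\item Let $Z$ be a locally closed union of cells with
$X_\lambda\subseteq\overline Z$. Then the restriction map
$\Hom^\bullet(L_\lambda,L_\mu)\to\Hom^\bullet(j_Z^*L_\lambda,j_Z^!L_\mu)$ is
surjective. In particular, every element of $M_\lambda(\mu)$ is a class.
\item Let $\calF$ be $L_\lambda$ or $\bbQ_X$. Then $\Hom^\bullet(\calF,L_\mu)$ lives
in degrees of one parity and has a filtration with one subquotient
$\Hom^\bullet(j_\nu^*\calF,j_\nu^!L_\mu)$ for each cell $\calC_\nu$. A composite
$f\circ g$ through $L_\nu$ lies in the step indexed by $\nu$, and its image in the
subquotient is $j_\nu^!f\circ j_\nu^*g$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a locally closed union of cells $Z$, put
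$H(Z)=\Hom^\bullet(j_Z^*\calF,j_Z^!L_\mu)$. A closed union of cells $Z'\subseteq Z$
gives a long exact sequence with terms $H(Z')\to H(Z)\to H(Z\setminus Z')$. The
groups $H(\calC_\nu)$ live in degrees of one parity, independent of $\nu$. By
induction so does every $H(Z)$, and the long exact sequences break into short ones.

In i), take $\calF=L_\lambda$. Then $H(X)=H(\overline Z)$, and $Z$ is open in
$\overline Z$. For ii), number the cells so that the union $Z_m$ of the first $m$ is
always closed, and filter $H(X)$ by the $H(Z_m)$. If $\calC_\nu$ is the $m$-th cell,
then $L_\nu$ is supported on $Z_m$, and the last assertion follows by adjunction.
\end{proof}

Write $\overline g$ for the Verdier dual of a morphism $g$. For $\calF=L_\lambda$,
duality identifies the subquotient indexed by $\nu$ with
$M_\nu(\lambda)\otimes M_\nu(\mu)$, so that $f\circ\overline g$ has image
$[g]\otimes[f]$. Equivariantly the tensor product is over $R$. It follows that
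\begin{equation}\label{homformula}
\sum_k \dim\Hom^k(L_\lambda,L_\mu)\,v^k=\sum_\nu h_{\nu,\lambda}(v)h_{\nu,\mu}(v).
\end{equation}
It also follows that $M_\lambda^T(\mu)$ and $\Hom_T^\bullet(L_\lambda,L_\mu)$ are
free over $R$, and that forgetting equivariance amounts to applying
$\bbQ\otimes_R-$. In particular, a morphism $B_\lambda\to B_\mu$ has a class in
$M_\lambda(\mu)$.

Let $\Hom_{\not<\lambda}(B_\lambda,B_\mu)$ be the quotient of
$\Hom^\bullet(B_\lambda,B_\mu)$ by the span of the morphisms that factor through
some $B_\nu$ with $\nu<\lambda$.

\begin{lemma}\label{lift}
For all $\nu\le\mu$, let $\calB(\nu,\mu)$ be a family of homogeneous morphisms
$B_\nu\to B_\mu$ whose classes form a basis of $M_\nu(\mu)$. Then:
\begin{enumerate}[i)]
\item the morphisms $f\circ\overline g$, with $\nu\le\lambda,\mu$,
$f\in\calB(\nu,\mu)$ and $g\in\calB(\nu,\lambda)$, form an $R$-basis of
$\Hom^\bullet(B_\lambda,B_\mu)$;
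\item $\calB(\lambda,\mu)$ is an $R$-basis of
$\Hom_{\not<\lambda}(B_\lambda,B_\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the graded Nakayama lemma, the equivariant classes of $\calB(\nu,\mu)$ form an
$R$-basis of $M^T_\nu(\mu)$. So the morphisms in i) give a basis of each subquotient
in Lemma~\ref{parity}.ii), which proves i).

The only element of $\calB(\lambda,\lambda)$ is a nonzero multiple of the identity.
Hence i) shows that $\calB(\lambda,\mu)$ generates
$\Hom_{\not<\lambda}(B_\lambda,B_\mu)$. The class map to $M^T_\lambda(\mu)$ factors
through this quotient, because $M^T_\lambda(\nu)=0$ for $\nu<\lambda$. Therefore the
generators are independent over $R$.
\end{proof}

\section{Dyck partitions and morphisms for Grassmannians}

\subsection{Paths and cups}

We index the cells of $\Gr(i,n)$ by words $\lambda$ of length $n$ in the letters
$\dn$ and $\up$, with $i$ letters $\dn$. Let $V_\bullet$ be the standard flag of
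$\bbC^n$. Then $\calC_\lambda$ consists of the subspaces $U$ such that, for each $k$,
$\dim(U\cap V_k)$ is the number of $\dn$ among the first $k$ letters of $\lambda$. We
draw $\lambda$ as a \emph{path} starting at $(0,i)$, whose $k$-th step goes from
abscissa $k-1$ to abscissa $k$. We have $\lambda\le\mu$ exactly when $\lambda$ is
nowhere above $\mu$.

Read $\dn$ as an opening bracket and $\up$ as a closing bracket. A word, possibly
empty, is \emph{balanced} if it is correctly bracketed.

\begin{definition}
A \emph{cup} of $\lambda$ is an interval $C=[a,b]$ of positions on which $\lambda$
reads $\dn w\up$, with $w$ balanced. We write $\lambda+C$ for the path obtained by
replacing this subword with $\up w\dn$.
\end{definition}

Cups are just the matching pairs of brackets. So two distinct cups of $\lambda$ have
no common endpoint and are nested or disjoint. Moreover, each position strictly
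inside a cup is an endpoint of a smaller cup.

Let $d(\lambda)$ be the number of pairs $k<l$ with $\lambda_k=\dn$ and
$\lambda_l=\up$; this is the codimension of $X_\lambda$. We have
$d(\lambda+C)<d(\lambda)$, and $d(\kappa)\le d(\lambda)$ for every subword $\kappa$
of $\lambda$.

\subsection{Dyck strips}

For $\lambda\le\mu$, the region $\calA(\lambda,\mu)$ between the two paths is a union
of \emph{boxes}, which are squares of side $\sqrt2$ tilted by $45^\circ$. The
\emph{column} and the \emph{height} of a box are the coordinates of its center. The
box centered at $(x,y+2)$ is \emph{North} of the one centered at $(x,y)$.

A \emph{Dyck strip} $D$ is a sequence of boxes in consecutive columns
$a,\dots,b-1$, each sharing a side with the next, whose first and last boxes have the
same height $\hgt(D)$ and which has no box of greater height. We call $[a,b]$ the
\emph{span} of $D$, and $a,b$ its \emph{endpoints}.

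The region $\calA(\nu,\nu')$ is a single Dyck strip of span $C$ if and only if $C$ is
a cup of $\nu$ and $\nu'=\nu+C$. We then say that the strip \emph{can be added} to
$\nu$, and we use the same letter for the strip and for the cup.

\begin{definition}
A \emph{Dyck partition} $\bfP$ is a partition of $\calA(\lambda,\mu)$ into Dyck
strips. It has \emph{type 1} if the following holds for all $D,D'\in\bfP$: when $D'$
contains a box North of a box of $D$, it contains all the boxes North of boxes of
$D$. The set of these partitions is $\Conf^1(\lambda,\mu)$. An order
$(D_1,\dots,D_k)$ of $\bfP$ is \emph{admissible} if each $D_r$ can be added to
$\lambda+D_1+\dots+D_{r-1}$.
\end{definition}

\begin{theorem}[{\cite[Corollary 2]{SZJ}}]\label{count}
For $\lambda\le\mu$ we have
$h_{\lambda,\mu}(v)=\sum_{\bfP\in\Conf^1(\lambda,\mu)}v^{|\bfP|}$.
\end{theorem}

\begin{lemma}\label{orders}
Every $\bfP\in\Conf^1(\lambda,\mu)$ has an admissible order. If $D$ precedes $D'$ in
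such an order and the two strips share a column, then the span of $D$ is contained in
that of $D'$.
\end{lemma}

\begin{proof}
Suppose that a box $y$ of a strip $D'$ is the upper right neighbor of a box $x$ of
another strip $D$. If $x$ is the last box of $D$, then $\hgt(D')>\hgt(D)$. Otherwise
$y$ is North of the next box of $D$, and the type 1 condition again gives
$\hgt(D')>\hgt(D)$. The same holds for upper left neighbors. So, if we list the
strips by weakly increasing height, each initial segment of the list fills the region
between $\lambda$ and a path. This order is admissible.

The strips that meet a given column are stacked in the order in which they are added.
Each of them contains a box North of a box of the previous one, so it meets all the
columns of the previous one. This gives the second statement.
\end{proof}

\subsection{Morphisms of degree one}

By \eqref{homformula}, $\Hom^k(L_\nu,L_\mu)=0$ for $k\le0$, except for the scalar
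endomorphisms. Let $D$ be a cup of $\nu$. Then \eqref{homformula} and
Theorem~\ref{count} show that
\[
\Hom^1(B_\nu,B_{\nu+D})=\Hom^1(L_\nu,L_{\nu+D})
\]
is one-dimensional. We fix any nonzero element $f_D$ of it, leaving $\nu$ out of the
notation. Its class spans the one-dimensional degree one part of $M_\nu(\nu+D)$, by
Lemma~\ref{parity}.i). In particular $[f_D]\ne0$.

For $\bfP\in\Conf^1(\lambda,\mu)$ with an admissible order $(D_1,\dots,D_k)$, we put
\[
f_\bfP=f_{D_k}\circ\dots\circ f_{D_1}.
\]
The empty partition gives the identity. The normalization of the $f_D$ chosen in
\cite{Pat} changes each $f_\bfP$ only by a nonzero scalar.

\subsection{Restriction to a Levi subgroup}

Fix a path $\lambda$ and an interval $C=[a,b]$. Divide the positions into the three
\emph{blocks} $[1,a-1]$, $[a,b]$ and $[b+1,n]$, and cut each word accordingly as
$\tau=\tau^1\tau^2\tau^3$. Let $\Lambda_C$ be the set of paths that have as many
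letters $\dn$ as $\lambda$ in each block. The union $Z$ of their cells is an orbit of
the stabilizer of $V_{a-1}\subset V_b$. Taking the associated graded of a subspace for
this two-step flag gives an affine space bundle
\[
p\colon Z\longrightarrow Y=X^1\times X^2\times X^3,
\]
where $X^k$ is the Grassmannian with a cell indexed by $\lambda^k$. For
$\tau\in\Lambda_C$ we have
$\calC_\tau=p^{-1}(\calC_{\tau^1}\times\calC_{\tau^2}\times\calC_{\tau^3})$. Let $e$
be the relative dimension of $p$, and put
\[
\Phi=p_*j_Z^![-e],\qquad
L_\tau^Y=L_{\tau^1}\boxtimes L_{\tau^2}\boxtimes L_{\tau^3},\qquad
\Delta_\tau^Y=\Delta_{\tau^1}\boxtimes\Delta_{\tau^2}\boxtimes\Delta_{\tau^3}.
\]
By the K\"unneth formula, the graded Hom space between two such external products is
the tensor product of the three Hom spaces. Composition is computed factor by factor,
up to Koszul signs. Each of these Hom spaces lives in degrees of one parity, so the
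signs depend only on the objects. We absorb them into nonzero scalars.

\begin{theorem}[{\cite[Theorems 1 and 2, and \S3]{Bra}}]\label{braden}
Let $\bbC^*$ act on a normal complex variety $S$, and let $S^0$ be a connected
component of the fixed locus. Let $j\colon S^-\to S$ be the inclusion of the points
whose limit for $t\to\infty$ lies in $S^0$, and let $q\colon S^-\to S^0$ be the limit
map. Then $q_*j^!IC(S,\bbQ)$ is a direct sum of shifted intersection cohomology
complexes with coefficients in local systems.
\end{theorem}

\begin{prop}\label{levi}
Let $\nu\in\Lambda_C$ and let $\mu$ be any path.
\begin{enumerate}[i)]
\item We have $\Phi L_\nu=L_\nu^Y$ and $\Phi\Delta_\nu=\Delta_\nu^Y$. The functor
$\Phi$ induces an isomorphism
$M_\nu(\mu)\cong\Hom^\bullet(\Delta_\nu^Y,\Phi L_\mu)$, which sends $[\phi]$ to
$[\Phi\phi]$.
\item The map
$\Phi\colon\Hom^\bullet(L_\nu,L_\mu)\to\Hom^\bullet(L_\nu^Y,\Phi L_\mu)$ is
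surjective.
\item The complex $\Phi L_\mu$ is a direct sum of shifts of complexes $L_\tau^Y$ with
$\tau\in\Lambda_C$.
\item If $E$ is a cup of $\nu$ contained in the first block, then $\Phi(f_E)$ is a
nonzero multiple of $f_E\boxtimes1\boxtimes1$. Likewise for the other two blocks.
\end{enumerate}
\end{prop}

\begin{proof}
The complex $L_\nu$ is supported on $\overline Z$, and $Z$ is open in $\overline Z$.
Hence $j_Z^!L_\nu=j_Z^*L_\nu=p^*L_\nu^Y[e]$. Since $p_*p^*$ is the identity, we get
$\Phi L_\nu=L^Y_\nu$. The left adjoint $j_{Z!}p^*[e]$ of $\Phi$ is fully faithful and
sends $\Delta^Y_\nu$ to $\Delta_\nu$. This gives the rest of i). By adjunction, the
map in ii) is the one in Lemma~\ref{parity}.i).

For iii), let $t\in\bbC^*$ act on the three blocks of coordinates of $\bbC^n$ by $1$,
$t$ and $t^2$. Then $Y$ is a component of the fixed locus in $X$, the set $Z$ consists
of the points that flow to $Y$ for $t\to\infty$, and $p$ is the limit map. Schubert
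varieties are normal, so Theorem~\ref{braden} applies to $X_\mu$. It shows that
$\Phi L_\mu$ is a sum of shifted intersection cohomology complexes. Now $j_Z$ and $p$
are equivariant for the block diagonal upper triangular matrices, whose orbits on $Y$
are its cells. So the summands are constructible with respect to these cells, and are
therefore sums of shifts of the $L_\tau^Y$.

For iv), note that $\nu+E\in\Lambda_C$. By ii), the nonzero morphism
$f_E\boxtimes1\boxtimes1$ lies in the image of $\Hom^1(L_\nu,L_{\nu+E})=\bbQ f_E$.
\end{proof}

\subsection{The construction of the basis}

\subsubsection{Structure of the proof}

Our aim is the following result of Patimo \cite[Theorem 2.34]{Pat}.

\begin{theorem}\label{main}
Let $\lambda\le\mu$, and choose an arbitrary admissible order for each
$\bfP\in\Conf^1(\lambda,\mu)$. Then the morphisms $f_\bfP$ form a basis of the left
$R$-module $\Hom_{\not<\lambda}(B_\lambda,B_\mu)$.
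\end{theorem}

We will show that the classes $[f_\bfP]$ are linearly independent. For the induction
we need a slightly stronger statement.

\begin{definition}
A set $F$ of cups of $\lambda$ is \emph{closed} if every cup of $\lambda$ contained in
a member of $F$ belongs to $F$. A Dyck partition \emph{avoids} $F$ if none of its
strips has an endpoint lying in an interval of $F$. We put
\[
N_\lambda^F(\mu)=M_\lambda(\mu)\Big/
\sum_{E\in F}\Hom^\bullet(L_{\lambda+E},L_\mu)\circ[f_E].
\]
We keep the notation $[\phi]$ for images in this graded quotient.
\end{definition}

For a path $\lambda$ and a closed set $F$ of cups of $\lambda$, consider the following
statement.

\begin{description}
\item[$A(\lambda,F)$:] For every $\mu\ge\lambda$ and every choice of admissible
orders, the classes $[f_\bfP]$ of the partitions $\bfP\in\Conf^1(\lambda,\mu)$ that
avoid $F$ are linearly independent in $N_\lambda^F(\mu)$.
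\end{description}

By Theorem~\ref{count}, $A(\lambda,\emptyset)$ says that the $[f_\bfP]$ form a
\emph{basis} of $M_\lambda(\mu)$.

Suppose that $F$ is closed and does not contain all the cups of $\lambda$. Choose a
shortest cup $C=[a,b]$ outside $F$, let $\dn w\up$ be the subword of $\lambda$ on $C$,
and set
\begin{equation}\label{setup}
F'=F\cup\{C\},\qquad \lambda^+=\lambda+C,\qquad \kappa=\up w\dn.
\end{equation}
All the cups strictly inside $C$ belong to $F$, so $F'$ is closed. No member of $F$
contains $C$, so each is either strictly inside $C$ or disjoint from it. Consequently
$F$ is also a closed set of cups of $\lambda^+$. The two inductive steps are as
follows, in the notation \eqref{setup}.

\begin{lemma}[Moving a strip]\label{move}
Let $\bfP\in\Conf^1(\lambda,\mu)$, with an admissible order, avoid $F$ but not $F'$.
Then $\bfP$ contains the strip $\calA(\lambda,\lambda^+)$. The other strips form a
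partition $\bfP'\in\Conf^1(\lambda^+,\mu)$ that avoids $F$, and the order induced on
$\bfP'$ is admissible. Moreover, for some $c\in\bbQ^*$,
\[
[f_\bfP]=c\,[f_{\bfP'}\circ f_C]\quad\text{in }M_\lambda(\mu).
\]
\end{lemma}

\begin{lemma}[Cancelling a strip]\label{cancel}
Assume $A(\kappa,\emptyset)$, and let $\phi\in\Hom^\bullet(L_{\lambda^+},L_\mu)$. If
$[\phi\circ f_C]=0$ in $N_\lambda^F(\mu)$, then $[\phi]=0$ in $N_{\lambda^+}^F(\mu)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
We prove $A(\lambda,F)$ for all Grassmannians at once, by induction on $d(\lambda)$
and, for fixed $\lambda$, by descending induction on $|F|$.

Suppose first that $F$ contains every cup of $\lambda$. The first strip in an
admissible order is a cup of $\lambda$, so only the empty partition avoids $F$. In
that case $\mu=\lambda$, and the class of the identity is nonzero in
$N_\lambda^F(\lambda)$ because it has degree $0$.

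Otherwise we use the notation \eqref{setup}. Since
$d(\kappa)\le d(\lambda^+)<d(\lambda)$, we may assume $A(\lambda,F')$,
$A(\lambda^+,F)$ and $A(\kappa,\emptyset)$. Consider a relation
\[
\sum_{\bfP\text{ avoiding }F}a_\bfP[f_\bfP]=0\quad\text{in }N_\lambda^F(\mu),
\]
and pass to the quotient $N_\lambda^{F'}(\mu)$. By Lemma~\ref{move}, the terms that do
not avoid $F'$ vanish there. So $A(\lambda,F')$ gives $a_\bfP=0$ for every $\bfP$ that
avoids $F'$. By Lemma~\ref{move} again, what remains of the relation is
\[
[\phi\circ f_C]=0\quad\text{in }N_\lambda^F(\mu),\qquad\text{where }
\phi=\sum a_\bfP\,c_\bfP\,f_{\bfP'}\text{ and }c_\bfP\in\bbQ^*.
\]
Lemma~\ref{cancel} gives $[\phi]=0$ in $N^F_{\lambda^+}(\mu)$. The partitions $\bfP'$
are distinct and avoid $F$, so the remaining $a_\bfP$ vanish by $A(\lambda^+,F)$. This
completes the induction.

Thus, for all pairs $\lambda\le\mu$ and all choices of orders, the $[f_\bfP]$ form a
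basis of $M_\lambda(\mu)$. The theorem follows from Lemma~\ref{lift}.ii).
\end{proof}

\begin{example}
In Figure~\ref{fig}, start with $F=\emptyset$, so that $C=[2,3]$. The partition on the
left avoids $\{C\}$ and is detected in $N_\lambda^{\{C\}}(\mu)$. The one on the right
vanishes in this quotient. After cancelling its lowest box, we are left with two boxes
lying on $\lambda^+=\dn\up\dn\up$.
\end{example}

\subsubsection{The proofs of the inductive steps}

In both proofs, $\Phi$ is the functor attached to $\lambda$ and $C$.

\begin{proof}[Proof of Lemma~\ref{move}]
Let $(D_1,\dots,D_k)$ be the given order, and let $D_s$ be the first strip with an
endpoint in $C$. The positions strictly inside $C$ are covered by $F$, so this
endpoint is $a$ or $b$. The strips $D_1,\dots,D_{s-1}$ do not change the letters in
$C$, so $C$ is still a cup of $\lambda+D_1+\dots+D_{s-1}$. Distinct cups have no
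common endpoint. Hence $D_s$ has span $C$.

For $r<s$, the span of $D_r$ has no endpoint in $C$. It is therefore either disjoint
from $C$ or strictly contains it, and Lemma~\ref{orders} excludes the second case. It
follows that $D_s=\calA(\lambda,\lambda^+)$, and that moving $D_s$ to the front gives
another admissible order. The type 1 condition and the avoidance of $F$ pass to
subsets of $\bfP$. This proves the assertions about $\bfP'$.

Now compare the two morphisms
\[
f_C\circ f_{D_{s-1}}\circ\dots\circ f_{D_1}
\qquad\text{and}\qquad
f_{D_{s-1}}\circ\dots\circ f_{D_1}\circ f_C .
\]
Every cup that occurs lies in a single block, so all the intermediate paths belong to
$\Lambda_C$. By Proposition~\ref{levi}.iv), $\Phi$ sends each of the two morphisms to
a nonzero multiple of $\alpha\boxtimes f_C\boxtimes\gamma$. Here $\alpha$ and $\gamma$
are the products, in the given order, of the $f_{D_r}$ with $r<s$ and $D_r$ in the
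first and in the third block respectively. By Proposition~\ref{levi}.i), the classes
of the two morphisms agree up to a nonzero scalar. We conclude by composing with
$f_{D_k}\circ\dots\circ f_{D_{s+1}}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{cancel}]
We have $\lambda=\lambda^1\lambda^2\lambda^3$ with $\lambda^2=\dn w\up$, and
$\lambda^+=\lambda^1\kappa\lambda^3$. Each cup of $F$ lies in a single block, so
$F=F^1\sqcup F^2\sqcup F^3$. The set $F^2$ consists of all the cups of $w$, which are
also all the cups of $\kappa=\up w\dn$.

Fix a decomposition of $\Phi L_\mu$ into shifts of complexes $L^Y_\tau$, as in
Proposition~\ref{levi}.iii), and let $\nu$ be $\lambda$ or $\lambda^+$. By
Proposition~\ref{levi}.i) and the K\"unneth formula,
\[
M_\nu(\mu)\cong\bigoplus_\tau
M_{\nu^1}(\tau^1)\otimes M_{\nu^2}(\tau^2)\otimes M_{\nu^3}(\tau^3).
\]
Here $\tau$ runs over the summands, with multiplicity, and we omit the shifts. Let
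$E\in F^1$. By Proposition~\ref{levi}.ii) and iv), together with
Lemma~\ref{parity}.i) for the last two factors, the subspace
$\Hom^\bullet(L_{\nu+E},L_\mu)\circ[f_E]$ corresponds to
\[
\bigoplus_\tau\bigl(\Hom^\bullet(L_{\nu^1+E},L_{\tau^1})\circ[f_E]\bigr)
\otimes M_{\nu^2}(\tau^2)\otimes M_{\nu^3}(\tau^3).
\]
The analogous statements hold for $F^2$ and $F^3$. Therefore
\begin{equation}\label{tensor}
N_\nu^F(\mu)\cong\bigoplus_\tau
N^{F^1}_{\lambda^1}(\tau^1)\otimes N^{F^2}_{\nu^2}(\tau^2)\otimes
N^{F^3}_{\lambda^3}(\tau^3).
\end{equation}
Notice that the outer factors are the same for $\nu=\lambda$ and for $\nu=\lambda^+$.

Fix a summand $\tau$, and write the corresponding component of $\Phi\phi$ as
$\sum_m\alpha_m\boxtimes\beta_m\boxtimes\gamma_m$, with homogeneous factors. Up to
nonzero scalars, the $\tau$-components of $[\phi]$ and of $[\phi\circ f_C]$ in
\eqref{tensor} are
\[
x=\sum_m[\alpha_m]\otimes[\beta_m]\otimes[\gamma_m]
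\qquad\text{and}\qquad
y=\sum_m[\alpha_m]\otimes[\beta_m\circ f_C]\otimes[\gamma_m].
\]
We know that $y=0$, and we must show that $x=0$. There are two cases.

\begin{itemize}
\item \textbf{$\tau^2\ne\kappa$.} By $A(\kappa,\emptyset)$, the space
$M_\kappa(\tau^2)$ is spanned by the classes of nonempty products $f_\bfQ$. Each of
them begins with $f_E$ for a cup $E$ of $\kappa$, that is, for some $E\in F^2$. So
$N^{F^2}_\kappa(\tau^2)=0$, and $x=0$.

\item \textbf{$\tau^2=\kappa$.} Each $\beta_m$ is an endomorphism of $L_\kappa$. After
rescaling, it is either the identity or of positive degree, and in the second case
$[\beta_m]=0$. Put
\[
z=\sum_{m\,:\,\beta_m=1}[\alpha_m]\otimes[\gamma_m].
\]
Writing the middle factor last, we have $x=z\otimes[1]$, while the part of $y$ whose
middle factor has degree one is $z\otimes[f_C]$. Now $[f_C]\ne0$ in
$N^{F^2}_{\lambda^2}(\kappa)$. Indeed, it is nonzero in $M_{\lambda^2}(\kappa)$, and
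the subspace that we divide by lives in degrees $\ge2$, because $\lambda^2+E\ne\kappa$
for $E\in F^2$. Hence $z=0$, and $x=0$.\qedhere
\end{itemize}
\end{proof}

\section{Bases of Hom spaces and of intersection cohomology}

We finish by deducing the bases of \cite[Corollary 2.38 and Proposition 3.2]{Pat}. Fix
an arbitrary admissible order for every Dyck partition of type 1, and put
$g_\bfQ=\overline{f_\bfQ}$. This is a product of nonzero morphisms of degree one in
the opposite direction, so it agrees with the flipped morphism of \cite{Pat} up to a
nonzero scalar.

\begin{cor}
For any paths $\lambda$ and $\mu$, the morphisms $f_\bfP\circ g_\bfQ$, with
$\nu\le\lambda,\mu$, $\bfP\in\Conf^1(\nu,\mu)$ and $\bfQ\in\Conf^1(\nu,\lambda)$, form
an $R$-basis of $\Hom^\bullet(B_\lambda,B_\mu)$.
\end{cor}

\begin{proof}
Combine the statements $A(\nu,\emptyset)$ with Lemma~\ref{lift}.i).
\end{proof}

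Let $1_\lambda\in B_\lambda$ be a nonzero element of lowest degree. As a morphism
$\bbQ_X\to L_\lambda[-\ell(\lambda)]$, it restricts to an isomorphism on
$\calC_\lambda$.

\begin{cor}
Fix $\mu$. The elements $f_\bfP(1_\lambda)$, with $\lambda\le\mu$ and
$\bfP\in\Conf^1(\lambda,\mu)$, form an $R$-basis of $B_\mu=IH_T^\bullet(X_\mu,\bbQ)$.
Their images form a basis of $IH^\bullet(X_\mu,\bbQ)$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{parity}.ii) to $\calF=\bbQ_X$. Up to a shift, the subquotient of
$B_\mu$ indexed by $\lambda$ is $M^T_\lambda(\mu)$, and $f_\bfP(1_\lambda)$ maps to a
nonzero multiple of the equivariant class of $f_\bfP$. These classes form an $R$-basis,
by $A(\lambda,\emptyset)$ and the graded Nakayama lemma. The same argument applies
without equivariance.
\end{proof}

\end{document}
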